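# Exact recovery of blocky signals: the sharp threshold, and when the fused lasso succeeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rinaldo (2009) asked when all jumps of a piecewise constant signal, with their signs, can be recovered exactly in Gaussian noise. We find the minimax threshold, with exact constants, in terms of the signal length, the number of jumps, the shortest block and the smallest jump. A near-linear-time estimator attains it without knowing the last three. For the fused lasso, we determine the failure probability up to an absolute constant, for every nonconstant signal and every tuning parameter.

## 1. Setting and previous results

We observe $y=\theta+\xi\in\mathbb R^n$, where $n\ge2$ and $\xi\sim N(0,\sigma^2I)$ with $\sigma$ known. We rescale so that $\sigma=1$. The *pattern* of $\theta$ is
$$p(\theta)_t=\operatorname{sgn}(\theta_{t+1}-\theta_t)\in\{-1,0,1\},\qquad 1\le t<n.$$
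We say that $\theta$ *jumps at* $t$ if $p(\theta)_t\ne0$. Its *blocks* are the maximal intervals on which it is constant.

For integers $1\le b,K\le n$ and for $\alpha>0$, let $\mathcal A=\mathcal A(b,\alpha)$ be the set of vectors whose blocks all have length at least $b$ and whose jumps all have size at least $\alpha$. Let $\Theta(K,b,\alpha)$ consist of those with at most $K$ jumps. The minimax failure probability and the minimax Hamming risk are
$$R=\inf_{\hat p}\sup_{\theta\in\Theta(K,b,\alpha)}\mathbb P(\hat p\ne p(\theta)),\qquad H=\inf_{\hat p}\sup_{\theta\in\Theta(K,b,\alpha)}\mathbb E\,\#\{t:\hat p_t\ne p(\theta)_t\}.$$
Clearly $R\le H$. The fused lasso (Rinaldo's "fusion estimator") is
$$\hat\theta^\lambda=\arg\min_v\ \tfrac12\|y-v\|^2+\lambda\sum_t|v_{t+1}-v_t|.$$

**The fused lasso.** Rinaldo's main theorem [1, Theorem 2.3] asserts that $\mathbb P(p(\hat\theta^\lambda)=p(\theta))\to1$ when, roughly, $\sqrt{\log n}\lesssim\lambda<b\alpha/4$. This is known to be incorrect as stated [2]. Rinaldo issued a correction in 2014, which I know only through later citations.

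Rojas and Wahlberg [2] and Qian and Jia [3] showed that *staircases*, meaning successive jumps in the same direction, obstruct recovery. In [3] it is shown that a staircase block of length at least 2 limits the success probability to $1/2$. That paper also gives a sufficient condition based on the irrepresentable condition.

**Other estimators.** The best previous results that I know are the following.

- The preconditioned fused lasso [3] fails with probability at most $2n e^{-\alpha^2/32}$. Thresholding successive differences also succeeds when $\alpha^2\gtrsim\log n$ [4].
- The rate-optimal localization bounds of Cho and Kirch [5] and Verzelen et al. [6] give exact recovery under conditions of the form $b\alpha^2\gtrsim\log n$, $\alpha^2\gtrsim\log K$ and $\alpha\to\infty$. They do not identify the constants.
- Ke, Jin and Fan [7] find the sharp Hamming exponent when the jump locations are i.i.d. Bernoulli$(n^{-\vartheta})$ and $\alpha^2\asymp\log n$. Their risk is averaged over the locations, and there is no spacing parameter.
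- Optimal constants have been studied for the different task of *detecting* changes [8, 9]. For support recovery of an unstructured $s$-sparse vector, the threshold is $\sqrt{2\log(n-s)}+\sqrt{2\log s}$ [10].

## 2. New results

Throughout, $\varepsilon\in(0,1)$ is fixed, and $c,C$ denote positive constants that depend **only on $\varepsilon$**. We write $\bar\Phi$ for the standard normal upper tail. Put
$$\gamma_1=\tfrac12,\qquad\gamma_b=\frac{2b}{2b+1}\ \ (b\ge2),\qquad h=\log\frac nK,\qquad g(D)=\frac D2-\frac hD,$$
$$\Psi(\alpha)=K\exp\Big(-\frac{\gamma_b\alpha^2}8\Big)+K\exp\Big(-\frac{g(\alpha\sqrt b)_+^2}2\Big).$$
The lower bounds use the mild condition
$$K\ge2,\qquad n\ge\max(K,4)\,b.\tag{1}$$

**Theorem 1 (minimax risks).**

(a) For all $n,K,b,\alpha$, we have $R\le H\le C\,\Psi((1-\varepsilon)\alpha)$.

(b) Under (1), $H\ge c\,\Psi((1+\varepsilon)\alpha)$ and $R\ge1-\exp\{-c\,\Psi((1+\varepsilon)\alpha)\}$.

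The resulting threshold is
$$\boxed{\ \alpha_*(n,K,b)=\max\left\{\sqrt{\frac{8\log K}{\gamma_b}},\ \ \frac{\sqrt{2\log n}+\sqrt{2\log K}}{\sqrt b}\right\}.\ }$$
Here $8/\gamma_1=16$, and $8/\gamma_b=8+4/b$ for $b\ge2$.

**Corollary 1 (sharp threshold).**

(i) If $\alpha\ge(1+\varepsilon)\alpha_*$, then $R\le Ce^{-c\alpha^2}$.

(ii) Under (1), if $\alpha\le(1-\varepsilon)\alpha_*$, then $R\ge1-\exp(-cK^{\varepsilon^2})$.

(iii) Under (1), $R\to0$ requires $\alpha\to\infty$.

For example, if $b=1$ and $K=n^\beta$, then $\alpha_*^2=\max\{16\beta,\,2(1+\sqrt\beta)^2\}\log n$. The two branches meet at $\beta\approx0.30$.

Part (iii) also shows that no estimator is uniformly consistent under the hypotheses of [1, Theorem 2.3]. Those hypotheses allow $K=2$, $b=\lfloor n/4\rfloor$, $\alpha=1$ and $\lambda=\sqrt n$.

**Theorem 2 (adaptation).** There is a randomized estimator $\hat p$ that uses only $y$ and $\varepsilon$, runs in time $O(n(\log n)^C)$, and has the following property. For all $K,b,\alpha$ with $\alpha\ge(1+\varepsilon)\alpha_*(n,K,b)$ and all $\theta\in\Theta(K,b,\alpha)$,
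$$\mathbb P(\hat p\ne p(\theta))\le C\exp\{-c\min(\alpha^2,\log n)\}.$$

Rinaldo [1, Theorem 2.5 and Proposition 2.6] also asks which blocks are zero. That problem has a sharp threshold too.

**Corollary 2 (blocky and sparse signals).** Restrict $\Theta(K,b,\alpha)$ to signals whose nonzero entries have absolute value at least $\rho$. Require recovery of both $p(\theta)$ and $(\operatorname{sgn}\theta_i)_i$.

If $\alpha\ge(1+\varepsilon)\alpha_*$ and $b\rho^2\ge8(1+\varepsilon)\log K$, the minimax failure probability is at most $Ce^{-c\alpha^2}+Ce^{-cb\rho^2}$.

Under (1), if $\alpha\le(1-\varepsilon)\alpha_*$ or $b\rho^2\le8(1-\varepsilon)\log K$, it is at least $1-\exp(-cK^{\varepsilon^2})$.

Finally, we replace Rinaldo's theorem on the fused lasso by a necessary and sufficient condition. Let $\theta$ have $J\ge2$ blocks, of lengths $\ell_1,\dots,\ell_J$, and jumps $\Delta_1,\dots,\Delta_{J-1}$. Put $s_j=\operatorname{sgn}\Delta_j$, $s_0=s_J=0$ and $\kappa_j=|s_j-s_{j-1}|$. Thus $\kappa_j$ is 0 on staircase blocks, 1 on the two end blocks and 2 on interior local extrema. Define
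$$x_j=\frac{\kappa_j\lambda}{\sqrt{\ell_j(\ell_j-1)}},\qquad z_j=\frac{|\Delta_j|-\lambda(\kappa_j/\ell_j+\kappa_{j+1}/\ell_{j+1})}{\sqrt{1/\ell_j+1/\ell_{j+1}}},$$
$$\Gamma(\lambda)=\sum_{j:\,\ell_j\ge2}\bar\Phi(x_j)+\sum_{j<J}\bar\Phi(z_j).$$

**Theorem 3 (fused lasso).** Let $\pi(\lambda)=\mathbb P(p(\hat\theta^\lambda)\ne p(\theta))$. For every $\lambda\ge0$,
$$1-e^{-\Gamma(\lambda)/2}\le\pi(\lambda)\le7\,\Gamma(\lambda).$$
Moreover, the event $E$ that $p(\hat\theta^\lambda)=p(\theta)$ for some $\lambda\ge0$ satisfies
$$\mathbb P(E^c)\ge\tfrac14\inf_\lambda\pi(\lambda)^2,\qquad\mathbb P(E)\le\prod_{j:\,\kappa_j=0}\frac1{\ell_j}.$$
Hence some tuning rule, even a data-dependent one that knows $\theta$, is consistent if and only if $\inf_\lambda\Gamma(\lambda)\to0$.

Two examples show how the fused lasso compares with $\alpha_*$.

*Square wave.* Take $J\to\infty$ blocks of length $b\ge2$, alternating between $0$ and $\alpha$. Away from the ends, $\alpha=2x_j\sqrt{1-1/b}+z_j\sqrt{2/b}$. The fused lasso threshold is therefore
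$$\big(2\sqrt{1-1/b}+\sqrt{2/b}\big)\sqrt{2\log J},$$
which is asymptotic to $\alpha_*$ when $b\to\infty$.

*One bump.* Take a bump of width $b$ and height $\alpha$ between two blocks of length of order $n$. Then $\Gamma\to0$ forces $\lambda\gg n$ and $\alpha>2\lambda/b$, so $\alpha\gg n/b$. The estimator of Theorem 2 needs only $\alpha\to\infty$ and $\alpha\ge(1+\varepsilon)\alpha_*$, where $\alpha_*=\sqrt{2\log n/b}+O(1)$.

## 3. Two lemmas

Fix $q\in(0,1)$ and an integer $T\ge2$, depending only on $\varepsilon$, such that
$$q^2\sqrt{1-1/(2T)}\ge1-\varepsilon.\tag{2}$$
All intervals are intervals of integers. Let $w=Tb$ and $W_t=(t-w,t+w]\cap[1,n]$. Write $\|\cdot\|_t$ and $\langle\cdot,\cdot\rangle_t$ for the Euclidean norm and inner product on the coordinates in $W_t$.

**Lemma 1 (separation).** Let $u,v\in\mathcal A$, and let $v$ jump at $t$.

(a) If $m\le b$ and $u$ is constant on $(t-m,t+m]$, then $\sum_{t-m<i\le t+m}(v_i-u_i)^2\ge m\alpha^2/2$.

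(b) If $p(u)_t\ne p(v)_t$, then $\|v-u\|_t^2\ge\gamma_b\alpha^2$.

(c) If $w\le t\le n-w$ and $u$ is constant on $W_t$, then $\|v-u\|_t^2\ge(1-\frac1{2T})\,b\alpha^2$.

*Proof.* Put $\delta=v-u$.

(a) The vector $\delta$ is constant on each half of the interval, and its two values differ by at least $\alpha$.

(b) Call $i$ *large* if $|\delta_{i+1}-\delta_i|\ge\alpha$. In that case $\delta_i^2+\delta_{i+1}^2\ge\alpha^2/2$. Since $t$ is large, the case $b=1$ follows.

Let $b\ge2$. If $u$ jumps at $t$, then $|\delta_{t+1}-\delta_t|\ge2\alpha$, so $\|\delta\|_t^2\ge2\alpha^2$. If $u$ has no jump in $\{t-1,t,t+1\}$, part (a) with $m=2$ gives $\|\delta\|_t^2\ge\alpha^2$.

By reflection, it remains to treat the case where $u$ jumps at $t+1$. The spacing condition shows that $v$ jumps at neither $t+1$ nor $t+1-b$, and that $u$ does not jump at $t+b$. In particular, $t+1$ is large.

If $u$ jumps at $t+1-b$, then $t+1-b$ and $t+1$ are both large. If $v$ jumps at $t+b$, then $t$ and $t+b$ are both large. In either case two disjoint pairs of coordinates give $\|\delta\|_t^2\ge\alpha^2$.

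Otherwise $\delta$ is constant on $(t-b,t]$ and on $(t+1,t+1+b]$. By Cauchy–Schwarz, $bx^2+z^2/2\ge\frac b{2b+1}(x-z)^2$ for all real $x,z$. Hence
$$\|\delta\|_t^2\ge\big(b\delta_t^2+\tfrac12\delta_{t+1}^2\big)+\big(\tfrac12\delta_{t+1}^2+b\delta_{t+2}^2\big)\ge\frac{2b}{2b+1}\alpha^2.$$

(c) Let $\mu=\min_{i\in W_t}|\delta_i|$. By reflection, assume that the minimum is attained at some $i\le t$. Let $t'\in[i,t]$ be the first jump of $v$ at or after $i$. Then $|\delta|\ge\alpha-\mu$ on $(t',t'+b]\subset W_t$. Therefore
$$\|\delta\|_t^2\ge b(\alpha-\mu)_+^2+(2T-1)b\mu^2\ge\frac{2T-1}{2T}\,b\alpha^2.\qquad\square$$

The next lemma controls all competitors in a window at once. Its constant does not depend on $b$, although the window has length up to $2Tb$.

**Lemma 2 (uniform deviation).** Let $\alpha\ge1$ and $\theta\in\mathcal A$. For each $t$ there is a random variable $Z_t$ with
$$\mathbb P(Z_t\ge x)\le Ce^{-x^2/2}\qquad(x\ge0)$$
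such that, for all $v\in\mathcal A$,
$$q^3\big(\|y-v\|_t^2-\|y-\theta\|_t^2\big)\ge r^2-2rZ_t,\qquad\text{where } r=q^2\|v-\theta\|_t.\tag{3}$$

*Proof.* Write $\delta=v-\theta$ and set
$$Z_t=q\sup_{v\in\mathcal A:\ \|\delta\|_t>0}\Big\{\frac{\langle\xi,\delta\rangle_t}{\|\delta\|_t}-\frac{1-q}2\|\delta\|_t\Big\}.$$
Then
$$\|y-v\|_t^2-\|y-\theta\|_t^2=\|\delta\|_t^2-2\langle\xi,\delta\rangle_t\ge q\|\delta\|_t^2-2\|\delta\|_tZ_t/q,$$
which is (3).

Write $W_t=(t_-,t_+]$. A member of $\mathcal A$ has at most $2T$ jumps in $(t_-,t_+)$. Let $F$ consist of $t_-$, $t_+$ and the jumps of $\theta$ between them. For the set $P$ of jumps of $v$ in $(t_-,t_+)$, define
$$m(P)=\max_{t'\in P}\min\{b,\operatorname{dist}(t',F)\},\qquad m(\emptyset)=0.$$
We use three facts.

1. Lemma 1(a), applied at a maximizing $t'$, gives $\|\delta\|_t^2\ge m(P)/2$.
2. At most $C(m+1)^{2T}$ sets $P$ have $m(P)=m$. Indeed, if $m<b$, every point of $P$ lies within distance $m$ of $F$, and $|F|\le2T+2$. If $m=b$, the whole window has at most $2Tm$ points.
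3. The restriction of $\delta$ to $W_t$ lies in the space of vectors that jump only in $F\cup P$. This space has dimension at most $4T+1$.

Let $\Pi_P$ be the orthogonal projection onto that space. Then
$$\mathbb E\exp(q^2\|\Pi_P\xi\|^2/2)\le(1-q^2)^{-(4T+1)/2}.$$
If $Z_t\ge x$, then some $P$ satisfies $q\|\Pi_P\xi\|\ge x+q(1-q)\sqrt{m(P)/8}$. Markov's inequality and a union bound give
$$\mathbb P(Z_t\ge x)\le Ce^{-x^2/2}\sum_{m\ge0}(m+1)^{2T}e^{-q^2(1-q)^2m/16}\le Ce^{-x^2/2}.\qquad\square$$

## 4. Proof of Theorem 1(a)

If $\alpha<1$, output the zero pattern. Its Hamming loss is at most $K\le C\Psi((1-\varepsilon)\alpha)$. From now on assume $\alpha\ge1$.

**The estimator.** It combines two local tests, in the spirit of the screen-and-clean method of [7]. For $s\in\{-1,0,1\}$ let
$$Q_t(s)=\min\{\|y-v\|_t^2:\ v\in\mathcal A,\ p(v)_t=s\},\qquad Q_t^\circ=\min\{\|y-v\|_t^2:\ v\text{ constant}\},$$
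with $\min\emptyset=\infty$. Let $\tilde p_t$ minimize $Q_t(\cdot)$. Set $\hat p_t=0$ if
$$w\le t\le n-w\quad\text{and}\quad Q_t(\tilde p_t)>Q_t^\circ-2h/q^3.\tag{4}$$
Otherwise set $\hat p_t=\tilde p_t$.

To compute $Q_t(s)$, enumerate the at most $Cb^{2T}$ signed jump sets in the window. Each gives a convex quadratic program with at most $2T+1$ variables and $2T$ constraints. So the minima are attained, and the total cost is $O(nb^C)$.

**Its errors.** Put $\beta=(1-\varepsilon)\alpha$ and $D=\beta\sqrt b$. Let $d_t$ be the distance from $t$ to the set consisting of $0$, $n$ and the jumps of $\theta$. Every error is of one of three types.

*Type 1: $d_t<w$ and $\tilde p_t\ne p(\theta)_t$.* Some $v\in\mathcal A$ with the wrong pattern at $t$ fits $y$ on $W_t$ at least as well as $\theta$ does. By (3), $Z_t\ge r/2$. By Lemma 1(a,b), (2) and $\min(d_t,b)\ge d_t/T$,
$$r^2\ge\beta^2\max\Big\{\gamma_b,\frac{d_t}{2T}\Big\}\ge\beta^2\gamma_b+(1-\varepsilon)^2\Big(\frac{d_t}{2T}-1\Big)_+.$$
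Each value of $d_t$ occurs at most $2(K+1)$ times. The expected number of these errors is therefore at most
$$CKe^{-\gamma_b\beta^2/8}\sum_{d\ge0}e^{-c(d/(2T)-1)_+}\le CKe^{-\gamma_b\beta^2/8}.$$

*Type 2: $\theta$ jumps at $t$ and $\tilde p_t=p(\theta)_t$, but (4) holds.* Here $Q_t(\tilde p_t)\le\|y-\theta\|_t^2$. By (3) and (4), the best constant $v$ satisfies $r^2-2rZ_t<2h$. Lemma 1(c) and (2) give $r\ge D$. Since $g$ is increasing, $Z_t>g(r)\ge g(D)$. There are at most $K$ jumps, so the expected number of these errors is at most $CKe^{-g(D)_+^2/2}$.

*Type 3: $d_t\ge w$ and $\hat p_t\ne0$.* Now $w\le t\le n-w$ and $\theta$ is constant on $W_t$, so $Q_t^\circ\le\|y-\theta\|_t^2$. Since (4) fails, some $v\in\mathcal A$ that jumps at $t$ satisfies $r^2-2rZ_t\le-2h$. Again $r\ge D$ by Lemma 1(c). Thus
$$Z_t\ge\frac r2+\frac hr=\sqrt{g(r)^2+2h}\ge\sqrt{g(D)_+^2+2h}.$$
The expected number of these errors is at most $Cne^{-h}e^{-g(D)_+^2/2}=CKe^{-g(D)_+^2/2}$.

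The three bounds sum to at most $C\Psi(\beta)$. $\square$

## 5. Proof of Theorem 1(b)

Let $N=\max(1,\lfloor K/4\rfloor)$. By (1), $K/8\le N\le K/2$ and $4Nb\le n$.

We construct priors made of $N$ consecutive *cells*, followed by a fixed constant stretch of length at least $b$. The cells are filled independently from a finite list of options. The option used in a cell can be read from $p(\theta)$ on that cell.

Let $e_0$ be the Bayes error for identifying the option in one cell. The posterior is a product over the cells, so
$$H\ge Ne_0,\qquad R\ge1-(1-e_0)^N\ge1-\exp(-Ne_0).\tag{5}$$
We will use the elementary bound $\bar\Phi(x+2)\ge c\exp(-(1+\varepsilon)^2x^2/2)$ for $x\ge0$.

**First prior.** Each cell has two equally likely options. For $b=1$ they are $(0,0)$ and $(-\alpha/2,\alpha/2)$. For $b\ge2$ they are
$$(\underbrace{0,\dots,0}_{b+1},\underbrace{\alpha,\dots,\alpha}_b)\qquad\text{and}\qquad(\underbrace{0,\dots,0}_b,\underbrace{\alpha,\dots,\alpha}_{b+1})-\frac\alpha{2b+1}\mathbf 1.$$
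Add $3j\alpha$ to cell $j$, and give the final stretch the value $3(N+1)\alpha$. The cells occupy at most $3Nb\le n-b$ coordinates and create at most $2N\le K$ jumps. So the signal lies in $\Theta(K,b,\alpha)$.

The two options are at squared distance $\gamma_b\alpha^2$. Hence
$$e_0=\bar\Phi(\sqrt{\gamma_b}\,\alpha/2)\ge c\exp\{-\gamma_b(1+\varepsilon)^2\alpha^2/8\}.$$
If $\alpha<1$, this already gives $Ne_0\ge cK\ge c\Psi((1+\varepsilon)\alpha)$. Assume now that $\alpha\ge1$.

**Second prior.** Let $M=\lfloor n/(Nb)\rfloor-2$. Then $M\ge2$ and $M\ge n/(4Nb)\ge n/(2Kb)$. Each cell consists of $b$ zeros followed by $M$ slots of length $b$. With probability $1/2$, all slots are zero. Otherwise one uniformly chosen slot equals $\alpha$ and the others are zero. The final stretch is zero. The cells occupy $N(M+1)b\le n-b$ coordinates, and the signal again lies in $\Theta(K,b,\alpha)$.

Put $D=\alpha\sqrt b$. Let $L_i$ be the likelihood ratio of "slot $i$ is raised" against "no slot is raised". The Bayes rule can choose slot $i$ only if $L_i\ge M$. When slot $i$ is raised, $\log L_i\sim N(D^2/2,D^2)$. Also $\log M\ge h-\log(2b)$ and $\log(2b)\le2\sqrt b\le2D$. Therefore
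$$e_0\ge\tfrac12\bar\Phi\Big(\frac D2-\frac{\log M}D\Big)\ge\tfrac12\bar\Phi\big(g(D)_++2\big)\ge c\exp\{-g((1+\varepsilon)D)_+^2/2\}.$$
The last step uses $(1+\varepsilon)g(D)\le g((1+\varepsilon)D)$, which holds because $h\ge0$.

One of the two priors thus has $Ne_0\ge c\Psi((1+\varepsilon)\alpha)$. Apply (5). $\square$

## 6. Proofs of the corollaries

Let $D_*=\sqrt{2\log n}+\sqrt{2\log K}$. A direct computation gives $g(D_*)=\sqrt{2\log K}$.

**Corollary 1.** (i) Put $\beta=(1-\varepsilon/4)\alpha$. Then $\beta-\alpha_*\ge c\alpha$. Since $\log K\le\gamma_b\alpha_*^2/8$, the first term of $\Psi(\beta)$ is at most $e^{-\gamma_b(\beta-\alpha_*)^2/8}$. Since $g'\ge1/2$ and $D_*\le\alpha_*\sqrt b$,
$$g(\beta\sqrt b)\ge\sqrt{2\log K}+(\beta-\alpha_*)/2.$$
So the second term is at most $e^{-(\beta-\alpha_*)^2/8}$. Apply Theorem 1(a) with $\varepsilon/4$ in place of $\varepsilon$.

(ii) Put $\tau=1-\varepsilon^2$, so that $(1+\varepsilon)\alpha\le\tau\alpha_*$. We have $g(\tau D_*)\le\tau g(D_*)$. Whichever term attains the maximum in $\alpha_*$, the corresponding term of $\Psi(\tau\alpha_*)$ is at least $K^{1-\tau^2}\ge K^{\varepsilon^2}$. Since $\Psi$ is decreasing, Theorem 1(b) gives the claim.

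(iii) This follows from Theorem 1(b) and $\Psi((1+\varepsilon)\alpha)\ge e^{-\alpha^2/2}$. $\square$

**Corollary 2.** Estimate the pattern as in Corollary 1(i). Declare an estimated block to be zero if its sample mean has absolute value below $\rho/2$. Otherwise report the sign of that mean. On the true partition, this rule errs with probability at most
$$2(K+1)\bar\Phi(\rho\sqrt b/2)\le2Ke^{-b\rho^2/8}\le2e^{-cb\rho^2}.$$
A union bound gives the upper bound.

For the lower bound in $\alpha$, add a large constant to the signals of Section 5.

For the lower bound in $\rho$, let each cell consist of $b$ entries equal to $\rho+\alpha$, followed by $b$ entries that are all $0$ or all $\rho$, with equal probability. Give the final stretch the value $\rho+\alpha$. The option can be read from the signs of the entries, and $e_0=\bar\Phi(\rho\sqrt b/2)\ge cK^{-(1-\varepsilon^2)}$. The argument for (5) applies. $\square$

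## 7. Proof of Theorem 2

We use two standard devices: splitting a Gaussian observation by adding noise [11], and selecting among candidates by pairwise tests [12]. The candidates are indexed so that only polynomially many in $a$ have jump parameter at most $a$, whatever the value of $n$.

Since $\alpha_*\le4\sqrt{\log n}$, we may replace $\alpha$ by $\min(\alpha,8\sqrt{\log n})$. By enlarging $C$, we may assume that $\alpha$ and $n$ exceed any given constant depending on $\varepsilon$. Put $\eta=\varepsilon/8$ and $B=\lceil8\log n\rceil$, so that $1/\eta\le B\le n$.

Draw an independent $\xi'\sim N(0,I)$ and set
$$y'=y+\eta\xi',\qquad y''=y-\xi'/\eta.$$
These vectors are independent and have mean $\theta$. Their noise levels are $\sigma'=\sqrt{1+\eta^2}\le1+\eta$ and $\sigma''=\sqrt{1+\eta^{-2}}$.

**Candidates.** Consider all integer pairs $(a,k)$ with $1\le a\le8\sqrt{\log n}$ and $0\le k\le a^2$. Put $K_k=\min(2^k,n)$. Let $b(a,k)$ be the least $b'\le B$ such that
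$$a\ge(1+\eta)^2\alpha_*(n,K_k,b').$$
Discard the pair if there is no such $b'$. Note that
$$b(a,k)\,a^2\ge2\log n.\tag{6}$$
Run the estimator of Corollary 1(i), with $\eta$ in place of $\varepsilon$, on $y'/\sigma'$ with parameters $(K_k,b(a,k),a/\sigma')$. Discard the pair if the resulting pattern has a block shorter than $b(a,k)$.

**One candidate is correct.** Take $a_0=\lfloor\alpha\rfloor$ and $k_0=\lceil\log_2K\rceil$. Then $k_0\le a_0^2$, because $\alpha^2\ge8\log K$ and $\alpha$ is large. Also $K\le K_{k_0}\le2K$.

Doubling $K$ increases $\alpha_*$ by at most 4. If $b>B$, replacing $b$ by $B$ multiplies the first term of $\alpha_*$ by at most $1+\eta$ and makes the second term at most 1. Since $(1+\eta)^3\le1+\varepsilon/2$,
$$(1+\eta)^2\alpha_*(n,K_{k_0},\min(b,B))\le(1+\eta)^2\big[(1+\eta)\alpha_*(n,K,b)+5\big]\le\frac{1+\varepsilon/2}{1+\varepsilon}\,\alpha+7\le a_0.$$
Hence $b_0=b(a_0,k_0)$ exists, $b_0\le b$, and $\theta\in\Theta(K_{k_0},b_0,a_0)$. By Corollary 1(i), this candidate outputs $p(\theta)$, and is therefore kept, with probability at least $1-Ce^{-c\alpha^2}$. Call it the *good* candidate.

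**Duels.** Consider two candidates with $(a,k)>(a',k')$ in lexicographic order and with different outputs $p\ne p'$. Put $b'=b(a',k')$.

1. Suppose some $t$ has $p_t\ne0$ and $p_t\ne p'_t$. Take the first such $t$. The first candidate wins if $p_t(y''_{t+1}-y''_t)>a/2$. Otherwise the second wins.
2. If there is no such $t$, then $p'$ contains all signed jumps of $p$ and has a first additional jump $t$. The second candidate wins if $p'_t\big(\bar y''_{(t,t+b']}-\bar y''_{(t-b',t]}\big)>a'/2$, where the bars denote averages. Otherwise the first wins.

Return the output of a candidate that loses no duel, or the zero pattern if there is none. There are $O((\log n)^{3/2})$ candidates, each with $b(a,k)\le B$, so the running time is as claimed.

**The good candidate wins its duels.** Condition on $y'$, and suppose that the good candidate outputs $p(\theta)$.

In a duel of kind 1, the statistic has mean at least $a$ if the good candidate is the first. It has mean at most $0$ if the good candidate is the second. So the good candidate loses with probability at most $\exp(-a^2/(16\sigma''^2))$, where $a$ is the larger of the two jump parameters.

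In a duel of kind 2, the statistic has mean at least $a'$ if the good candidate is the second. Suppose it is the first. Then all true jumps are jumps of $p'$ other than $t$, so they lie at distance at least $b'$ from $t$. The mean is then $0$. In both cases, by (6), the good candidate loses with probability at most $\exp(-b'a'^2/(16\sigma''^2))\le n^{-c}$.

The probability that it loses any duel is therefore at most
$$\sum_{a\ge1}(a^2+1)e^{-c\max(a,a_0)^2}+C(\log n)^{3/2}n^{-c}\le Ce^{-c\alpha^2},$$
using $\alpha^2\le64\log n$. If it loses none, every candidate with a different output has lost to it, and we return $p(\theta)$. $\square$

## 8. Proof of Theorem 3

We start from the random-bridge form of the optimality conditions, as in [2]. A vector $v$ equals $\hat\theta^\lambda$ if and only if the sums $\zeta_t=\sum_{i\le t}(v_i-y_i)$ satisfy $\zeta_n=0$, $|\zeta_t|\le\lambda$ for all $t$, and $\zeta_t=\lambda p(v)_t$ at each jump of $v$.

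If $p(v)=p(\theta)$, these conditions force the value of $v$ on block $j$ to be
$$\hat\nu_j=\bar y_j+\lambda(s_j-s_{j-1})/\ell_j,$$
where $\bar y_j$ is the block mean. Let $S_{j,k}$ be the sum of $y_i-\bar y_j$ over the first $k$ indices of block $j$. Recovery holds exactly when all the following events occur:
$$F_j=\Big\{\Big|\lambda s_{j-1}+\lambda(s_j-s_{j-1})\frac k{\ell_j}-S_{j,k}\Big|\le\lambda\ \text{ for }1\le k<\ell_j\Big\}\qquad(j\le J),$$
$$G_j=\{s_j(\hat\nu_{j+1}-\hat\nu_j)>0\}\qquad(j<J).$$
Gaussian block means are independent of the centered residuals. Hence $F_1,\dots,F_J$ and $G=\bigcap_jG_j$ are mutually independent.

**The events $G_j$.** We have $s_j(s_j-s_{j-1})=\kappa_j$ and $s_j(s_j-s_{j+1})=\kappa_{j+1}$. It follows that $\mathbb P(G_j^c)=\bar\Phi(z_j)$. The $G_j$ with $j$ odd are independent, as are those with $j$ even. So
$$1-\sum_j\bar\Phi(z_j)\le\mathbb P(G)\le\exp\Big(-\tfrac12\sum_j\bar\Phi(z_j)\Big).\tag{7}$$

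**The events $F_j$.** If $\ell_j=1$, then $F_j$ always holds. Let $\ell_j\ge2$, and drop the index $j$ from $\ell,\kappa,x,S$.

At least one of $s_{j-1},s_j$ is nonzero. The law of $(S_k)$ is invariant under a change of sign and under $k\mapsto\ell-k$. So we may assume $s_{j-1}=1$ and $s_j=1-\kappa$. Then $F_j$ reads
$$-\kappa\lambda k/\ell\le S_k\le2\lambda-\kappa\lambda k/\ell\qquad(1\le k<\ell),\tag{8}$$
where $S_k\sim N(0,k(\ell-k)/\ell)$.

The left inequality fails with probability at most $\bar\Phi(x\sqrt k)$, with equality at $k=1$. Since $2\lambda-\kappa\lambda k/\ell\ge\kappa\lambda(\ell-k)/\ell$, the right inequality fails with probability at most $\bar\Phi(x\sqrt{\ell-k})$.

The function $\bar\Phi(u)e^{u^2/2}$ is decreasing. Hence, for $x\ge1$,
$$\mathbb P(F_j^c)\le2\sum_{k\ge1}\bar\Phi(x\sqrt k)\le\frac{2\bar\Phi(x)}{1-e^{-x^2/2}}\le7\bar\Phi(x).$$
For $x<1$ we have $7\bar\Phi(x)>1$. So in all cases
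$$\bar\Phi(x_j)\le\mathbb P(F_j^c)\le7\bar\Phi(x_j).$$
Together with (7) and independence, this proves both bounds on $\pi(\lambda)$.

**Staircases.** If $\kappa_j=0$, then (8) requires $S_k\ge0$ for all $k$, whatever the value of $\lambda$. Almost surely, exactly one cyclic shift of the centered residuals has this property: the one that starts just after the minimum of the partial sums. This is the classical cycle lemma. By exchangeability, the event has probability $1/\ell_j$. Independence across blocks gives the bound on $\mathbb P(E)$.

**Data-dependent tuning.** The event $F=\bigcap_jF_j$ increases with $\lambda$, and $G$ decreases with $\lambda$. Put $f_1(\lambda)=\mathbb P(F^c)$ and $f_2(\lambda)=\mathbb P(G^c)$. Both functions are continuous.

If every $\ell_j$ equals 1, then $\mathbb P(E^c)=\pi(0)$, and the claim follows.

Otherwise $f_1(0)=1$, and $f_1(\lambda)\le f_1(1)<1$ for $\lambda\ge1$. Also $f_2(\lambda)\to1$ as $\lambda\to\infty$, because $\kappa_1=1$. So $f_1(\lambda_0)=f_2(\lambda_0)$ for some $\lambda_0$, and $\pi(\lambda_0)\le2f_1(\lambda_0)$. If both $F$ and $G$ fail at $\lambda_0$, monotonicity shows that no $\lambda$ succeeds. By independence,
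$$\mathbb P(E^c)\ge f_1(\lambda_0)^2\ge\pi(\lambda_0)^2/4.\qquad\square$$
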